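\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A direct proof of the Steklov--Laplace inequality]{A direct proof of Karpukhin's inequality between Steklov and Laplace eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Karpukhin bounded the Steklov eigenvalues of a nonnegatively curved manifold by the Laplace eigenvalues of its boundary. We prove his theorem by writing the differential of a harmonic function as the codifferential of a closed $2$-form and integrating the Bochner formula for that form. The proof needs no spectral theory on differential forms and does not distinguish cases by dimension or orientability. In dimension three it improves the constant to the sharp one.
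\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold of dimension $n\geqslant 3$, and every component of $M$ has nonempty smooth boundary. We write $\nu$ for the outward unit normal and $\hat f$ for the harmonic extension to $M$ of a function $f\in C^\infty(\partial M)$. Let
$$
0=\lambda_1\leqslant\lambda_2\leqslant\ldots\qquad\text{and}\qquad 0=\sigma_1\leqslant\sigma_2\leqslant\ldots
$$
be the eigenvalues, repeated according to multiplicity, of the Laplacian of $\partial M$ and of the Dirichlet-to-Neumann operator $f\mapsto\partial_\nu\hat f$. The $\sigma_m$ are the Steklov eigenvalues of $M$; see~\cite{GP} for a survey. The number of vanishing $\sigma_m$ equals the number $b_0(M)$ of components of $M$.

Karpukhin~\cite[Theorem 1.1]{K} compared the two sequences under assumptions on the Weitzenb\"ock curvature $W^{[2]}$ of $M$ and the lowest $(n-2)$-curvature $c_{n-2}$ of $\partial M$, both recalled in Section~\ref{background}. This note gives a short proof of his theorem, in the following stronger form.

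\begin{theorem}
\label{main}
Assume that $W^{[2]}\geqslant 0$ and $Ric\geqslant 0$ on $M$, and that $c_{n-2}\geqslant c$ on $\partial M$ for a constant $c>0$. Then every $f\in C^\infty(\partial M)$ satisfies
\begin{equation}
\label{energy}
\int_M|d\hat f|^2\leqslant\frac{n-2}{(n-1)c}\int_{\partial M}|df|^2,
\end{equation}
and for every $m\geqslant 1$
\begin{equation}
\label{eigen}
\sigma_m\leqslant\frac{n-2}{(n-1)c}\lambda_m.
\end{equation}
In particular, if $n=3$ and $m>b_0(M)$, then $\sigma_m\leqslant\frac{1}{2c}\lambda_m<\frac{2}{3c}\lambda_m$.
\end{theorem}

The conclusions of~\cite{K} are inequality~(\ref{eigen}) for $n\geqslant 4$ and the strict bound with constant $\frac{2}{3c}$ for $n=3$.

\begin{remark}
\label{ricci}
The condition $Ric\geqslant 0$ is not listed separately in~\cite{K}, but it is part of the hypothesis there. Section 2 of that paper identifies $W^{[2]}\geqslant 0$ with two inequalities on the curvature tensor and deduces $Ric\geqslant 0$ from them, and the proof uses this consequence. For $n=3$ the two conditions are indeed equivalent, by Hodge duality. For $n\geqslant 4$, however, nonnegativity of the operator $W^{[2]}$ alone implies neither $Ric\geqslant 0$ nor~(\ref{eigen}); see Example~\ref{neck}. For this reason we state both conditions. Proposition~\ref{shift} gives the bound that holds under $W^{[2]}\geqslant 0$ alone.
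\end{remark}

\begin{remark}
The constant in~(\ref{eigen}) is optimal for every $n\geqslant 3$. The Euclidean unit ball has $c_{n-2}=n-2$, and $\sigma_m=1$, $\lambda_m=n-1$ for $2\leqslant m\leqslant n+1$.
\end{remark}

Section~\ref{background} fixes notation and states the one existence result we need. Sections~\ref{bochner} and~\ref{proof} contain the whole proof of Theorem~\ref{main}. Section~\ref{noricci} examines the assumption on the Ricci curvature, and Section~\ref{comparison} relates the argument to earlier work.

\section{Background in differential geometry}
\label{background}

Let $\iota\colon\partial M\to M$ be the inclusion and let $i_X$ denote contraction with a vector $X$. In an orthonormal frame the codifferential is $\delta=-\sum_k i_{e_k}\nabla_{e_k}$, and the forms $e^{i_1}\wedge\dots\wedge e^{i_p}$ with $i_1<\dots<i_p$ are orthonormal. Green's formula is
\begin{equation}
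\label{green}
\int_M\langle d\alpha,\beta\rangle=\int_M\langle\alpha,\delta\beta\rangle+\int_{\partial M}\langle\iota^*\alpha,i_\nu\beta\rangle.
\end{equation}
On $p$-forms the Hodge Laplacian $\Delta=d\delta+\delta d$ satisfies the Bochner formula
\begin{equation}
\label{weitz}
\Delta=\nabla^*\nabla+W^{[p]},
\end{equation}
which defines the symmetric endomorphism $W^{[p]}$. One has $W^{[1]}=Ric$.

The principal curvatures $\eta_1,\ldots,\eta_{n-1}$ at a point of $\partial M$ are the eigenvalues of $X\mapsto\nabla_X\nu$, and $c_q$ is the sum of the $q$ smallest of them. Adding up all sums of $n-2$ principal curvatures gives $(n-2)c_{n-1}\geqslant(n-1)c_{n-2}$. Hence $c_{n-2}>0$ implies $c_{n-1}>0$.

We use the classical Fredholm alternative for the Hodge Laplacian with relative boundary conditions; see~\cite[Lemma 3.4.7]{Sch} or~\cite[Chapter 5, \S 9]{T}. It involves no curvature assumption. The space
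$$
\mathcal H=\{\xi\in\Omega^1(M)\,:\,d\xi=0,\ \delta\xi=0,\ \iota^*\xi=0\}
$$
is isomorphic to $H^1(M,\partial M;\mathbb R)$, and for every $\beta\in\Omega^1(M)$ that is $L^2$-orthogonal to $\mathcal H$ there is a smooth $1$-form $\psi$ with
\begin{equation}
\label{bvp}
\Delta\psi=\beta,\qquad \iota^*\psi=0,\qquad \delta\psi|_{\partial M}=0.
\end{equation}
This does not require $M$ to be orientable.\footnote{To deduce the general case from the orientable one, solve~(\ref{bvp}) on the orientation cover and average over the deck involution.}

\section{Bochner formula for forms normal to the boundary}
\label{bochner}

\begin{lemma}
\label{lemma}
Let $p\in\{1,2\}$ and assume $W^{[p]}\geqslant 0$. If a $p$-form $\omega$ satisfies $d\omega=0$, $d\delta\omega=0$ and $\iota^*\omega=0$, then
\begin{equation}
\label{key}
\int_M|\nabla\omega|^2+\int_{\partial M}c_{n-p}|\omega|^2\leqslant-\int_{\partial M}\langle\iota^*\delta\omega,i_\nu\omega\rangle=\int_M|\delta\omega|^2.
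\end{equation}
\end{lemma}

\begin{proof}
The equality is~(\ref{green}) with $\alpha=\delta\omega$ and $\beta=\omega$. Since $\Delta\omega=0$, pairing~(\ref{weitz}) with $\omega$ and integrating by parts gives
\begin{equation}
\label{interior}
\int_M|\nabla\omega|^2\leqslant\int_{\partial M}\langle\nabla_\nu\omega,\omega\rangle.
\end{equation}

Fix a boundary point and orthonormal principal directions $e_1,\ldots,e_{n-1}$ at it. Let $I$ run over the $(p-1)$-element subsets of $\{1,\ldots,n-1\}$, so that $e_I$ is a single vector if $p=2$ and is absent if $p=1$. As $\iota^*\omega=0$, the only components of $\omega$ that can be nonzero are $\omega(\nu,e_I)$.

Extend the $e_a$ to vector fields tangent to $\partial M$. At our point the normal part of $\nabla_{e_a}e_b$ is $-\eta_a\nu$ if $b=a$, and is zero otherwise. Differentiating the identity $\omega(e_a,e_I)=0$ along $e_a$ therefore gives
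$$
(\nabla_{e_a}\omega)(e_a,e_I)=\eta_a\,\omega(\nu,e_I)\qquad\text{for }a\notin I.
$$
For $a\in I$ the left side vanishes by skew-symmetry. Thus
$$
-\delta\omega(e_I)=(\nabla_\nu\omega)(\nu,e_I)+\Bigl(\sum_{a\notin I}\eta_a\Bigr)\omega(\nu,e_I).
$$
The sum in parentheses has $n-p$ terms, so it is at least $c_{n-p}$. Multiplying by $\omega(\nu,e_I)$ and summing over $I$, we get
$$
-\langle\iota^*\delta\omega,i_\nu\omega\rangle\geqslant\langle\nabla_\nu\omega,\omega\rangle+c_{n-p}|\omega|^2.
$$
Integrate this over $\partial M$ and use~(\ref{interior}).
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

Fix $f\in C^\infty(\partial M)$ and put $E=\int_M|d\hat f|^2$ and $\kappa=\frac{n-2}{(n-1)c}$.

\smallskip
{\bf Step 1.} {\em There is a $2$-form $\omega$ with $d\omega=0$, $\delta\omega=d\hat f$ and $\iota^*\omega=0$.}

Since $Ric\geqslant 0$ and $c_{n-1}>0$, Lemma~\ref{lemma} with $p=1$ shows that every $\xi\in\mathcal H$ is parallel and vanishes on $\partial M$. Hence $\mathcal H=0$, and~(\ref{bvp}) has a solution $\psi$ for $\beta=d\hat f$. The function $\delta\psi$ vanishes on $\partial M$ and satisfies $\Delta\delta\psi=\delta\Delta\psi=\delta d\hat f=0$, so it is zero. Take $\omega=d\psi$. Then $\delta\omega=\Delta\psi=d\hat f$ and $\iota^*\omega=d\iota^*\psi=0$.

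\smallskip
{\bf Step 2.} {\em Inequality~(\ref{energy}) holds.}

In an orthonormal frame write $\omega_{ij,k}=(\nabla_{e_k}\omega)(e_i,e_j)$. By the Cauchy--Schwarz inequality,
$$
|d\hat f|^2=|\delta\omega|^2=\sum_j\Bigl(\sum_{i\ne j}\omega_{ij,i}\Bigr)^2\leqslant(n-1)\sum_{i<j}\bigl(\omega_{ij,i}^2+\omega_{ij,j}^2\bigr)\leqslant(n-1)|\nabla\omega|^2.
$$
Lemma~\ref{lemma} with $p=2$ now gives
$$
\frac{E}{n-1}+c\int_{\partial M}|\omega|^2\leqslant-\int_{\partial M}\langle df,i_\nu\omega\rangle=E.
$$
Comparing the two ends, we find $\int_{\partial M}|\omega|^2\leqslant\kappa E$. The equality on the right then yields
$$
E^2\leqslant\int_{\partial M}|\omega|^2\int_{\partial M}|df|^2\leqslant\kappa E\int_{\partial M}|df|^2,
$$
which proves~(\ref{energy}).

\smallskip
{\bf Step 3.} {\em The eigenvalue bounds hold.}

Let $V$ be the span of the first $m$ Laplace eigenfunctions of $\partial M$. By the min-max principle and~(\ref{energy}),
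$$
\sigma_m\leqslant\max_{0\ne f\in V}\frac{\int_M|d\hat f|^2}{\int_{\partial M}f^2}\leqslant\kappa\max_{0\ne f\in V}\frac{\int_{\partial M}|df|^2}{\int_{\partial M}f^2}=\kappa\lambda_m.
$$
If $m>b_0(M)$, then $\sigma_m>0$ and hence $\lambda_m>0$. For $n=3$ we have $\kappa=\frac{1}{2c}<\frac{2}{3c}$, and the strict inequality follows. \qed

\section{The assumption on the Ricci curvature}
\label{noricci}

The Ricci curvature entered the proof only to show that $\mathcal H=0$. Without it the same proof gives the following.

\begin{proposition}
\label{shift}
Assume only that $W^{[2]}\geqslant 0$ and $c_{n-2}\geqslant c>0$, and let $b=\dim H^1(M,\partial M;\mathbb R)$. Then for every $m\geqslant 1$
$$
\sigma_m\leqslant\frac{n-2}{(n-1)c}\lambda_{m+b}.
$$
\end{proposition}

\begin{proof}
The construction of $\omega$, and with it~(\ref{energy}), is valid for every $f$ with $d\hat f\perp\mathcal H$. This imposes $b$ linear conditions on $f$. In Step 3, take for $V$ an $m$-dimensional space of such functions inside the span of the first $m+b$ Laplace eigenfunctions.
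\end{proof}

The shift of the index cannot be omitted in any dimension $n\geqslant 4$.

\begin{example}
\label{neck}
Let $n\geqslant 4$ and $M=[-1,1]\times\mathbb S^{n-1}$, with the metric
$$
g_\varepsilon=dt^2+(1+\varepsilon t^2)^2g_{\mathbb S^{n-1}}.
$$
For the product metric $g_0$, the operator $W^{[2]}$ acts as $n-2$ on the forms $dt\wedge\alpha$ and as $2(n-3)$ on the $2$-forms of the sphere. It is positive definite, and by continuity it remains so for small $\varepsilon>0$. For such $\varepsilon$ every principal curvature of $\partial M$ equals $2\varepsilon/(1+\varepsilon)>0$. But $M$ is connected and $\partial M$ is not, so $\sigma_2>0=\lambda_2$ and~(\ref{eigen}) fails. Here $Ric(\partial_t,\partial_t)<0$ and $b=1$.
\end{example}

\section{Comparison with earlier results}
\label{comparison}

The proof in~\cite{K} passes through the Dirichlet-to-Neumann operator on $(n-2)$-forms introduced by Raulot and Savo~\cite{RS}, with eigenvalues $\sigma_r^{(n-2)}$. It combines their lower bound for $\sigma_1^{(n-2)}$ with the upper bound of Yang and Yu~\cite{YY} for the products $\sigma_m\sigma_r^{(n-2)}$. It also requires the vanishing of two Betti numbers and, for non-orientable manifolds, a version of the Yang--Yu theorem for even and odd forms on the double cover.

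Our ingredients come from the same sources. If $M$ is oriented, then $*\omega$ is, up to sign, the conjugate form used in~\cite{YY}, which in turn generalizes the conjugate harmonic function of Hersch, Payne and Schiffer~\cite{HPS}. Lemma~\ref{lemma} follows from a special case of the Reilly formula for forms~\cite{RS0}. The pointwise bound in Step 2 is an elementary case of an inequality of Gallot and Meyer~\cite{GM}. These two tools also underlie the lower bound in~\cite{RS}.

The simplification is to estimate the conjugate form itself, instead of using it as a test form for a second eigenvalue problem. This removes the operator on forms and its spectral theory, both eigenvalue theorems, the vanishing of $b_{n-2}$ and the parity argument. It also explains the gain for $n=3$. Our form is closed, so only $\delta\omega$ has to be compared with $\nabla\omega$, whereas a bound for $\sigma_1^{(n-2)}$ must handle both $d$ and $\delta$. On the unit ball of $\mathbb R^3$ one has $\sigma_1^{(1)}=\frac53<2$ (see~\cite{RS}), so no lower bound for that eigenvalue can produce the constant $\frac1{2c}$.

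Xia and Xiong~\cite{XX} also deduce~(\ref{eigen}) from~(\ref{energy}), under different hypotheses: nonnegative sectional curvature and principal curvatures at least $\frac{c}{n-2}$. They use a weighted Reilly formula, Hessian comparison and a smoothing of the distance to the boundary. Their result does not contain Karpukhin's theorem.

For $n=3$ the hypotheses of Theorem~\ref{main} are just $Ric\geqslant 0$ and principal curvatures at least $c$. So in this dimension the upper bound of~\cite{XX} extends from sectional to Ricci curvature, a fact we have not found in the literature. It sharpens the estimate
$$
\sigma_2\leqslant\frac{\lambda_2+\sqrt{\lambda_2(\lambda_2-2c^2)}}{2c}
$$
of Wang and Xia~\cite{WX} for connected $M$ by deleting the square root. By contrast, the lower bound $\sigma_2\geqslant c$ of~\cite{XX} admits no such extension, as the recent counterexamples to Escobar's conjecture show~\cite{SWW,GH}.

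\begin{thebibliography}{SWW}

\bibitem[GM]{GM} S. Gallot, D. Meyer, {\em Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem[GH]{GH} A. Girouard, T. H\'eli\`ere, {\em An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem[GP]{GP} A. Girouard, I. Polterovich, {\em Spectral geometry of the Steklov problem}, J. Spectr. Theory 7 (2017), 321--359.

\bibitem[HPS]{HPS} J. Hersch, L. E. Payne, M. M. Schiffer, {\em Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. 57 (1975), 99--114.

\bibitem[K]{K} M. Karpukhin, {\em Bounds between Laplace and Steklov eigenvalues on nonnegatively curved manifolds}, Electron. Res. Announc. Math. Sci. 24 (2017), 100--109; arXiv:1512.09038.

\bibitem[RS1]{RS0} S. Raulot, A. Savo, {\em A Reilly formula and eigenvalue estimates for differential forms}, J. Geom. Anal. 21 (2011), 620--640.

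\bibitem[RS2]{RS} S. Raulot, A. Savo, {\em On the first eigenvalue of the Dirichlet-to-Neumann operator on forms}, J. Funct. Anal. 262 (2012), 889--914.

\bibitem[Sch]{Sch} G. Schwarz, {\em Hodge decomposition: a method for solving boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem[SWW]{SWW} J. Sun, L. Wang, T. Wang, {\em Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem[T]{T} M. E. Taylor, {\em Partial differential equations I. Basic theory}, 2nd ed., Springer, 2011.

\bibitem[WX]{WX} Q. Wang, C. Xia, {\em Sharp bounds for the first non-zero Stekloff eigenvalues}, J. Funct. Anal. 257 (2009), 2635--2644.

\bibitem[XX]{XX} C. Xia, C. Xiong, {\em Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. 7 (2024); arXiv:1907.07340.

\bibitem[YY]{YY} L. Yang, C. Yu, {\em A higher dimensional generalization of Hersch--Payne--Schiffer inequality for Steklov eigenvalues}, J. Funct. Anal. 272 (2017); arXiv:1508.06026.

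\end{thebibliography}

\end{document}
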